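\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title{Euler characteristics of separably closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming local uniformization in characteristic $p$, we prove that the Grothendieck ring of definable sets of an imperfect separably closed field of characteristic $p$ contains $\Z$. In particular, no definable set is in definable bijection with itself minus a point. For this we introduce a closed subset of the Berkovich space of a variety, the separable locus. We show that its cohomology has finite dimension and is unchanged by Weil restriction along Frobenius, which leads to an Euler characteristic on all definable sets.
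\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Grothendieck ring $K_0(M)$ of a first-order structure $M$ is generated by the sets definable with parameters, up to definable bijection. Its operations are disjoint union and product. An \emph{Euler characteristic} on $M$ is a unital homomorphism from $K_0(M)$ to a nonzero ring. Kraj\'i\v{c}ek and Scanlon \cite{KS} showed that one exists if and only if $M$ satisfies the onto pigeonhole principle: there is no definable bijection between a definable set and the complement of one of its points. This holds for real closed fields and for algebraically closed fields, by singular and $\ell$-adic cohomology respectively. It fails for $\Q_p$ and $\F_q((t))$, by Cluckers and Haskell \cite{CH}.

The aim of this paper is to treat imperfect separably closed fields $K$, for which we know of no earlier result. Counting arguments are not available, because Frobenius is injective and not surjective. \'Etale cohomology does not apply either. For $b\notin K^p$, the scheme $x^p=b$ has the cohomology of a point, while the set that it defines is empty. Our main result is the following.

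\begin{thm}[Corollary \ref{cor:all}]\label{thm:A}
Assume that local uniformization holds over $\F_p$. Let $K$ be an imperfect separably closed field of characteristic $p$, of finite or infinite degree of imperfection. Then $\Z\to K_0(K)$ is injective. In particular $K$ satisfies the onto pigeonhole principle.
\end{thm}

It is deduced from an explicit construction. Give $K$ the trivial absolute value. For a $K$-scheme $X$, let $S(X)$ be the set of points $x$ of the Berkovich space $X^{\an}$ such that the residue field of the valued field $\cH(x)$ is separable over $K$.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:B}
Let $K$ be a separably closed field with $1<[K:K^p]<\infty$. Assume that $K$ is separable algebraic over a finitely generated extension of a field over which local uniformization holds. Then there is a unique Euler characteristic $\chi\colon K_0(K)\to\Z$ such that
\[
\chi(X(K))=\sum_i(-1)^i\dim H^i_c(S(X),\Q)
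\]
for every quasi-projective $K$-scheme $X$. If $X$ is smooth, projective and connected, then $\chi(X(K))=1$.
\end{thm}

Both theorems are conditional: we do not prove local uniformization (Definition \ref{def:LU}), and we have not been able to avoid it. It enters through Lemma \ref{lem:factor} only. It follows from resolution of singularities, even in non-embedded form. A proof of resolution in positive characteristic is claimed in \cite{Tian}. Perry and Schreieder \cite{PS} sketch one in large characteristic and report the release of an anonymous Lean proof in all characteristics. We have not checked these proofs and do not use them.

Removing the hypothesis would also answer a question of Nicaise and Sebag \cite{NS}. Indeed $X\mapsto X(K)$ defines a homomorphism from the Grothendieck ring of $K$-varieties to $K_0(K)$ which kills $\Spec K(b^{1/p})$. So $K_0(K)\neq0$ implies that universally homeomorphic varieties can have different classes. Annala, Satriano and Sundbo \cite{ASS} proved the latter statement assuming resolution, by means of Hodge numbers; see also \cite{Beke}. Their work is the closest to ours. We need more, since our invariant must vanish on every variety without rational points and must respect bijections which change the dimension.

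The proof goes as follows. For smooth connected $X$, the bounded part of $S(X)$ is contractible. Its cohomology satisfies descent along morphisms which are surjective on valuation rings with separable residue field, and local uniformization provides such morphisms with smooth source. Thus finiteness, the K\"unneth formula and invariance under Weil restriction along Frobenius reduce to the smooth case. By quantifier elimination, definable sets and maps become algebraic after finitely many Weil restrictions, and this gives invariance under definable bijections.

Several ingredients are adapted from earlier work. The interpretation of the cohomology of $X^{\an}$ as a weight zero part is due to Berkovich \cite{Ber00}. The contraction is of the kind used by Berkovich \cite{Ber90} and Thuillier \cite{Thu}, and the descent argument follows Deligne \cite{Del}. Our coverings are a variant of the valuative description of the rh topology (see \cite{HK}). The tower of Weil restrictions is the one which defines Kato's relative perfection \cite{Kato}.

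\section{Notation and conventions}\label{sec:notation}

Except in Corollary \ref{cor:all}, $K$ is a separably closed field of characteristic $p$ with a finite $p$-basis $b_1,\dots,b_e$, $e\geq1$. We put $q=p^e$ and denote by $\beta_1,\dots,\beta_q$ the monomials in the $b_j$ with exponents less than $p$. They form a basis of $K$ over $K^p$. By Mac Lane's criterion, a field extension $L/K$ is separable if and only if the $\beta_i$ are linearly independent over $L^p$.

A \emph{$K$-scheme} is a quasi-projective scheme over $K$. Connected schemes are nonempty, and fields count as valuation rings.

\begin{defn}\label{def:LU}
We say that \emph{local uniformization holds} over a field $k$ if the following is true. For every finitely generated field extension $L/k$, every valuation ring $V\supset k$ of $L$ and every finitely generated $k$-subalgebra $A\subset V$, there is a regular finitely generated $k$-algebra $B$ with $A\subset B\subset V$.
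\end{defn}

For a $K$-scheme $X$, we denote by $X^{\an}$ its Berkovich space for the trivial absolute value. For $x\in X^{\an}$, we denote by $\cH(x)$ the completed residue field and by $\cH(x)^\circ$ its valuation ring. We let $X^\beth\subset X^{\an}$ be the set of $x$ such that $\Spec\cH(x)\to X$ extends to $\Spec\cH(x)^\circ$. We use the following standard facts (see \cite[Chapter 3]{Ber90} and \cite[\S1]{Thu}).
\begin{enumerate}
\item The space $X^{\an}$ is locally compact and Hausdorff. Open and closed immersions induce open and closed embeddings.
\item The fiber of $Y^{\an}\to X^{\an}$ over $x$ is the Berkovich space of the $\cH(x)$-scheme $Y\times_X\Spec\cH(x)$.
\item The space $X^\beth$ is compact, of covering dimension at most $\dim X$, and equals $X^{\an}$ if $X$ is projective. If $X=\Spec A$, it consists of the multiplicative seminorms on $A$ bounded by $1$. In general it is the union of the $U^\beth$ over an affine open covering.
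\end{enumerate}

Cohomology of topological spaces is sheaf cohomology with coefficients in $\Q$. For a compact Hausdorff space $T$, we denote by $C(T)$ the Alexander--Spanier complex. It computes $H^*(T)$, is functorial in $T$ and has a natural cup product.

\section{The separable locus}

In this section we define the spaces $S(X)$ and study the smooth case.

\begin{defn}
A valuation ring containing $K$ is \emph{admissible} if its residue field is separable over $K$. For a $K$-scheme $X$ we put
\[
S(X)=\{x\in X^{\an}\mid \cH(x)^\circ\text{ is admissible}\},\qquad S^\circ(X)=S(X)\cap X^\beth .
\]
We call $S(X)$ the \emph{separable locus}.
\end{defn}

A subextension of a separable extension is separable. Hence $S$ and $S^\circ$ are functors.

\begin{lem}\label{lem:orth}
Let $V\supset K$ be a valuation ring with fraction field $L$ and valuation $|\cdot|$, written multiplicatively. Then $V$ is admissible if and only if
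\begin{equation}\label{eq:orth}
\Bigl|\sum_i\beta_ia_i^p\Bigr|=\max_i|a_i|^p\qquad\text{for all }a_1,\dots,a_q\in L.
\end{equation}
Moreover $S(X)$ is closed in $X^{\an}$, so that $S^\circ(X)$ is compact.
\end{lem}

\begin{proof}
By homogeneity it is enough to test \eqref{eq:orth} when $\max_i|a_i|=1$. It then says that the $\beta_i$ are linearly independent over the $p$-th powers of the residue field. For the last claim we can assume $X=\Spec A$. Completion does not change the residue field, and we can clear denominators in \eqref{eq:orth}. So $x\in S(X)$ if and only if the seminorm $x$ satisfies \eqref{eq:orth} for all $a_i\in A$. These conditions are closed.
\end{proof}

If $Z\subset X$ is a closed subscheme, then $S(Z)$ is closed in $S(X)$ with complement $S(X\setminus Z)$. We obtain an exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^i_c(S(X\setminus Z))\to H^i_c(S(X))\to H^i_c(S(Z))\to\cdots.
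\end{equation}

\begin{lem}\label{lem:points}
Let $X$ and $Y$ be $K$-schemes.
\begin{enumerate}
\item If $X(K)=\emptyset$, then $S(X)=\emptyset$.
\item If $X'\subset X$ is a locally closed subscheme with $X'(K)=X(K)$, then $S(X')=S(X)$ as topological spaces.
\item Two morphisms $X\to Y$ which agree on $X(K)$ agree on $S(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x\in S(X)$ lie over $\xi\in X$. By \eqref{eq:orth}, the field $\cH(x)$ is separable over $K$, and so is the residue field of $\xi$. The reduced closure of $\xi$ therefore has a nonempty smooth open subset. This subset has a $K$-point because $K$ is separably closed.

(2) Apply (1) to a stratification of $X\setminus X'$.

(3) Apply (2) to the equalizer.
\end{proof}

\begin{prop}\label{prop:smooth}
If $X$ is a smooth connected $K$-scheme, then $S^\circ(X)$ is contractible.
\end{prop}

\begin{proof}
The trivial absolute value on the function field of $X$ is a point $\eta\in S^\circ(X)$. We construct a contraction to $\eta$.

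Let $U=\Spec A$ be a nonempty affine open subset with \'etale coordinates $z_1,\dots,z_n$. They identify the completion of $A\otimes_KA$ along the diagonal with $A[[u_1,\dots,u_n]]$. The second factor gives the Taylor homomorphism of $K$-algebras
\[
\tau\colon A\to A[[u]],\qquad \tau(f)=\sum_\alpha D_\alpha(f)u^\alpha,\qquad\tau(z_j)=z_j+u_j.
\]
For $x\in U^\beth$ and $r\in[0,1]$ we put, with the convention $0^0=1$,
\[
|f|_{h(x,r)}=\sup_\alpha|D_\alpha f|_x\,r^{|\alpha|}.
\]
We have $h(x,0)=x$. For $0<r<1$, Gauss's lemma shows that $h(x,r)$ is multiplicative, so it is a point of $U^\beth$.

Let $f\neq0$. For every $\xi\in U$, the induced map $A\to\kappa(\xi)[[u]]$ is flat, hence injective since $A$ is a domain. So the $D_\alpha f$ have no common zero, and for some $N$ those with $|\alpha|\leq N$ generate the unit ideal. For every $x\in U^\beth$, one of these has absolute value $1$, while all $|D_\alpha f|_x$ are at most $1$. Therefore
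\[
|f|_{h(x,r)}=\max_{|\alpha|\leq N}|D_\alpha f|_x\,r^{|\alpha|}.
\]
This shows that $h(x,1)=\eta$ and that $h\colon U^\beth\times[0,1]\to U^\beth$ is continuous.

A change of coordinates modifies $\tau$ by a continuous $A$-automorphism of $A[[u]]$ which preserves the ideal $(u)$. Neither this automorphism nor its inverse increases the seminorm $\sup_\alpha|a_\alpha|_xr^{|\alpha|}$ of a series $\sum a_\alpha u^\alpha$. So $h$ does not depend on the coordinates. It is also compatible with shrinking $U$. Since $X^\beth$ is a finite union of closed subsets $U^\beth$, and $U^\beth\cap U'^\beth=(U\cap U')^\beth$, we obtain a contraction of $X^\beth$.

It remains to see that it preserves $S^\circ(X)$. For $f_1,\dots,f_q\in A$ we have
\[
\tau\Bigl(\sum_i\beta_if_i^p\Bigr)=\sum_\alpha\Bigl(\sum_i\beta_i(D_\alpha f_i)^p\Bigr)u^{p\alpha}.
\]
If $x$ satisfies \eqref{eq:orth}, it follows that
\[
\Bigl|\sum_i\beta_if_i^p\Bigr|_{h(x,r)}=\sup_\alpha\max_i|D_\alpha f_i|_x^p\,r^{p|\alpha|}=\max_i|f_i|^p_{h(x,r)}.\qedhere
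\]
\end{proof}

\section{Admissible coverings and descent}

In this section we show that the cohomology of $S^\circ(X)$ can be computed from suitable coverings of $X$.

\begin{defn}
A morphism of $K$-schemes $Y\to X$ is an \emph{admissible covering} if $Y(V)\to X(V)$ is surjective for every admissible valuation ring $V$. We then denote by $Y_\bullet$ its \v{C}ech nerve, so that $Y_m$ is the fiber product of $m+1$ copies of $Y$ over $X$.

Let $\cC$ be a contravariant functor from $K$-schemes to complexes of $\Q$-vector spaces, which is uniformly bounded below. We say that $\cC$ \emph{satisfies descent} if $\cC(X)\to\Tot\cC(Y_\bullet)$ is a quasi-isomorphism for every admissible covering.
\end{defn}

Admissible coverings are stable under base change and composition. Finite Zariski coverings are admissible, because valuation rings are local. If two functors satisfy descent, so does the cone of a natural map between them.

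\begin{prop}\label{prop:descent}
The functor $X\mapsto C(S^\circ(X))$ satisfies descent.
\end{prop}

\begin{proof}
Let $Y\to X$ be an admissible covering and consider the augmented simplicial space $\epsilon\colon S^\circ(Y_\bullet)\to S^\circ(X)$. It suffices to prove that $\Q\to R\epsilon_*\Q$ is an isomorphism (see \cite[\S5.3]{Del}). All these spaces are compact and Hausdorff. By proper base change, we can fix $x\in S^\circ(X)$ and show that the fiber $F_\bullet$ over $x$ has the cohomology of a point.

The ring $\cH(x)^\circ$ is admissible, so the given point of $X(\cH(x)^\circ)$ lifts to some $s\in Y(\cH(x)^\circ)$. The morphisms
\[
Y_m\times_X\Spec\cH(x)\to Y_{m+1}\times_X\Spec\cH(x),\qquad y\mapsto(s,y)\qquad(m\geq-1),
\]
where $Y_{-1}=X$, form an extra degeneracy. They induce continuous maps on the Berkovich spaces, which contain the $F_m$ as subspaces.

Let $y\in F_m$. It gives a point of $Y_m(\cH(y)^\circ)$, and $(s,y)$ is then a point of $Y_{m+1}(\cH(y)^\circ)$. As $\cH(y)^\circ$ is admissible, the associated Berkovich point belongs to $F_{m+1}$. So $F_\bullet\to\{x\}$ has an extra degeneracy, which proves the claim.
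\end{proof}

\section{Weil restriction along Frobenius}

We collect here the properties of Weil restriction which are needed for definable sets.

\begin{defn}
For a $K$-algebra $A$, we put $A^\sharp=A\otimes_KK^{1/p}$ and regard it as a $K$-algebra through $c\mapsto1\otimes c^{1/p}$. The $p$-th power map is a homomorphism of $K$-algebras
\[
A^\sharp\to A,\qquad \sum_ia_i\otimes\beta_i^{1/p}\mapsto\sum_i\beta_ia_i^p.
\]
For a $K$-scheme $X$, we define $\R X$ by $\R X(A)=X(A^\sharp)$. The above map induces a natural morphism $\pi\colon\R X\to X$. We write $\pi^m\colon\R^mX\to X$ for the $m$-fold composite.
\end{defn}

The functor $\R$ is base change along the isomorphism $K\to K^{1/p}$, $c\mapsto c^{1/p}$, followed by Weil restriction for the extension $K^{1/p}/K$. By \cite[\S A.5]{CGP}, $\R X$ is a quasi-projective $K$-scheme, and $\R$ preserves fiber products, open and closed immersions and smoothness. It also takes smooth geometrically connected schemes to geometrically connected ones. It preserves disjoint unions, since $\Spec A^\sharp\to\Spec A$ is a homeomorphism. Connected $K$-schemes are geometrically connected, so for smooth $X$ the map $\pi$ is bijective on connected components.

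Since $K^\sharp\to K$ is an isomorphism, $\pi\colon\R X(K)\to X(K)$ is bijective. By naturality, for a morphism $f$ we have
\begin{equation}\label{eq:conj}
\R^mf=(\pi^m)^{-1}\circ f\circ\pi^m\quad\text{on $K$-points.}
\end{equation}
For example $\R\A^1=\A^q$ and $\pi(a_1,\dots,a_q)=\sum_i\beta_ia_i^p$.

\begin{lem}\label{lem:sharp}
Let $V$ be an admissible valuation ring with fraction field $L$. Then $V^\sharp$ is an admissible valuation ring with fraction field $L^\sharp$. In particular $\R$ preserves admissible coverings.
\end{lem}

\begin{proof}
By \eqref{eq:orth}, the map $L^\sharp\to L$ is injective. Its image is the subfield $KL^p=\sum_i\beta_iL^p$. Again by \eqref{eq:orth}, the image of $V^\sharp$ is $V\cap KL^p$. This is a valuation ring of $KL^p$, and its residue field embeds over $K$ in that of $V$. The last claim follows from $\R X(V)=X(V^\sharp)$.
\end{proof}

The scheme $\R P$ is in general not proper when $P$ is projective. The separable locus does not see this.

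\begin{lem}\label{lem:Rproj}
Let $P$ be a projective $K$-scheme, $Z\subset P$ a closed subscheme and $X=P\setminus Z$. Then
\[
S(\R P)=S^\circ(\R P)\quad\text{and}\quad S(\R X)=S(\R P)\setminus S(\R Z).
\]
Moreover $\pi\colon S(\R X)\to S(X)$ is proper.
\end{lem}

\begin{proof}
A point $x\in S(\R P)$ gives an element of $P(\cH(x)^\sharp)$. By Lemma \ref{lem:sharp} and the valuative criterion, it extends to $(\cH(x)^\circ)^\sharp$. This is the first equality. Since $\cH(x)^\sharp$ is a field, this element factors through exactly one of $X$ and $Z$, which is the second one. It follows that $S(\R X)$ is the preimage of $S(X)$ under the map of compact spaces $S(\R P)\to S(P)$.
\end{proof}

\section{Uniformization and finiteness}\label{sec:finite}

From here to the end of the proof of Theorem \ref{thm:main}, we make the following assumption.
\begin{itemize}
\item[(H)] The field $K$ is separable algebraic over a finitely generated extension of a field $k$ over which local uniformization holds.
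\end{itemize}
The cases of interest are $k=K$, and $k=\F_p$ with $K$ the separable closure of $\F_p(b_1,\dots,b_e)$. Our goal in this section is an Euler characteristic for $K$-schemes which is invariant under $\R$.

\begin{lem}\label{lem:factor}
Let $A$ be a finitely generated $K$-algebra and $V$ an admissible valuation ring. Every $K$-homomorphism $A\to V$ factors through a smooth $K$-algebra.
\end{lem}

\begin{proof}
By (H), there is a subfield $E\subset K$, finitely generated over $k$, such that $K/E$ is separable algebraic and $A=A_0\otimes_EK$ for a finitely generated $E$-algebra $A_0$. Choose a finitely generated $k$-subalgebra $T\subset E$ with fraction field $E$. Let $A_1\subset V$ be generated by $T$ and by the images of finitely many generators of $A_0$.

Local uniformization, applied to the fraction field of $A_1$, gives a regular finitely generated $k$-algebra $B_1$ with $A_1\subset B_1\subset V$. Its localization $B_0=B_1\otimes_TE\subset V$ is regular, is finitely generated over $E$ and contains the image of $A_0$.

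Let $\mathfrak q\subset B_0$ be the center of $V$. The field $\kappa(\mathfrak q)$ embeds in the residue field of $V$, so it is separable over $E$. A regular point with separable residue field is smooth \cite[Tag 00TV]{Stacks}. After inverting an element outside $\mathfrak q$, which is a unit of $V$, we can assume that $B_0$ is smooth over $E$. Then $A\to B_0\otimes_EK\to V$ is the required factorization.
\end{proof}

\begin{prop}\label{prop:cover}
Every $K$-scheme $X$ has an admissible covering $Y\to X$ with $Y$ smooth over $K$.
\end{prop}

\begin{proof}
We can assume that $X$ is affine. Let $\Sigma$ be a set of representatives of the affine $X$-schemes which are smooth over $K$, and let $I$ be the set of finite subsets of $\Sigma$. Suppose that the statement fails. Then for each $i\in I$ there are an admissible $V_i$ and a point $x_i\in X(V_i)$ which lifts to no member of $i$.

Choose an ultrafilter on $I$ containing the sets $\{i\mid Y\in i\}$ for all $Y\in\Sigma$. The ultraproduct $V$ of the $V_i$ is a valuation ring. It is admissible because \eqref{eq:orth} is a first-order condition. By Lemma \ref{lem:factor}, the point $(x_i)_i\in X(V)$ lifts to some $Y\in\Sigma$. By \L o\'s's theorem, $x_i$ lifts to $Y$ for almost all $i$. This is a contradiction, since $Y\in i$ for almost all $i$.
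\end{proof}

\begin{lem}\label{lem:devissage}
Let $\cC$ be a functor which satisfies descent. If all $H^i(\cC(Y))$ are finite-dimensional (resp.\ zero) for smooth $Y$, then the same holds for all $K$-schemes.
\end{lem}

\begin{proof}
We use induction on $i$, for all $X$ at once. The claim is trivial for $i\ll0$. For $Y\to X$ as in Proposition \ref{prop:cover}, there is a spectral sequence
\[
E_1^{m,j}=H^j(\cC(Y_m))\Longrightarrow H^{m+j}(\cC(X)).
\]
Only finitely many terms with $m+j=i$ are nonzero. The term with $m=0$ has the required property because $Y_0=Y$ is smooth. The others have it by induction.
\end{proof}

\begin{thm}\label{thm:cohomology}
Let $X$ and $X'$ be $K$-schemes.
\begin{enumerate}
\item The space $H^*_c(S(X))$ has finite total dimension.
\item The map $\pi^*\colon H^*_c(S(X))\to H^*_c(S(\R X))$ is an isomorphism.
\item The map $H^*(S^\circ(X))\otimes H^*(S^\circ(X'))\to H^*(S^\circ(X\times X'))$ is an isomorphism.
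\end{enumerate}
\end{thm}

\begin{proof}
Write $X=P\setminus Z$ with $P$ projective and $Z$ closed in $P$.

(1) By Propositions \ref{prop:smooth} and \ref{prop:descent} and Lemma \ref{lem:devissage}, each $H^i(S^\circ(W))$ is finite-dimensional, for every $K$-scheme $W$. It vanishes for $i>\dim W$, since $S^\circ(W)$ is closed in $W^\beth$. Apply this to $P$ and $Z$, for which $S=S^\circ$, and use \eqref{eq:les}.

(2) The functor $\R$ preserves fiber products and admissible coverings. Hence $W\mapsto C(S^\circ(\R W))$ satisfies descent, and so does the cone of
\[
\pi^*\colon C(S^\circ(W))\to C(S^\circ(\R W)).
\]
If $W$ is smooth, then $\R W$ is smooth and $\pi$ is bijective on connected components. In this case the cone is acyclic by Proposition \ref{prop:smooth}. By Lemma \ref{lem:devissage} it is always acyclic. Together with Lemma \ref{lem:Rproj}, this proves (2) for $P$ and $Z$. The same lemma gives a map from \eqref{eq:les} for $(P,Z)$ to the exact sequence of the compact pair $(S(\R P),S(\R Z))$, whose relative terms are $H^i_c(S(\R X))$. We conclude by the five lemma.

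(3) The cone of $C(S^\circ(X))\otimes C(S^\circ(X'))\to C(S^\circ(X\times X'))$ satisfies descent in each variable. It is acyclic when $X$ and $X'$ are smooth, by Proposition \ref{prop:smooth} and because a product of connected $K$-schemes is connected. Apply Lemma \ref{lem:devissage} to one variable and then to the other.
\end{proof}

\begin{defn}
For a $K$-scheme $X$ we put
\[
\chi_S(X)=\sum_i(-1)^i\dim H^i_c(S(X))\in\Z.
\]
By \eqref{eq:les} this is additive for stratifications, so it extends to an additive function on constructible subsets of $K$-schemes.
\end{defn}

\begin{cor}\label{cor:chi}
Let $C,C'$ be constructible subsets of $X$ and $C''$ a constructible subset of $X'$.
\begin{enumerate}
\item If $C(K)=C'(K)$, then $\chi_S(C)=\chi_S(C')$.
\item For $\pi\colon\R X\to X$ we have $\chi_S(\pi^{-1}C)=\chi_S(C)$.
\item We have $\chi_S(C\times C'')=\chi_S(C)\chi_S(C'')$.
\end{enumerate}
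\end{cor}

\begin{proof}
(1) The sets $C\setminus C'$ and $C'\setminus C$ have no $K$-points, so Lemma \ref{lem:points} applies to their strata.

(2) We can assume that $C$ is a locally closed subscheme. Then $\pi^{-1}C$ and $\R C$ have the same $K$-points. Use (1) and Theorem \ref{thm:cohomology}(2).

(3) By additivity we reduce to two projective schemes, where this follows from Theorem \ref{thm:cohomology}(3).
\end{proof}

\section{The Euler characteristic of definable sets}

We now extend $\chi_S$ to definable sets and prove that it is invariant under definable bijections. Definable always means definable with parameters in the language of rings. Let $\lambda_i\colon K\to K$ be the definable functions given by $x=\sum_i\beta_i\lambda_i(x)^p$. We use two standard results, for which we refer to \cite{Delon}.
\begin{itemize}
\item The theory of $K$ eliminates quantifiers in the language of rings with the constants $b_j$ and the functions $\lambda_i$.
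\item In a model of this theory, the definable closure of a subset is the smallest subfield which contains it and the $b_j$ and is closed under the $\lambda_i$.
\end{itemize}

\begin{lem}\label{lem:QE}
Let $D\subset\A^n(K)$ be definable.
\begin{enumerate}
\item For all large $m$ there is a constructible set $C\subset\R^m\A^n$ with $(\pi^m)^{-1}(D)=C(K)$.
\item Let $\psi\colon D\to\A^{n'}(K)$ be definable. For all large $m$ there are finitely many disjoint locally closed subschemes $Y_j\subset\R^m\A^n$ such that $(\pi^m)^{-1}(D)=\coprod_jY_j(K)$ and $\psi\circ\pi^m$ is given on $Y_j(K)$ by a morphism $Y_j\to\A^{n'}$.
\end{enumerate}
\end{lem}

\begin{proof}
The coordinates of $x=\pi^m(y)$ are polynomials over $K$ in the $p^m$-th powers of the coordinates of $y$. Moreover
\[
\lambda_i\Bigl(\sum_\alpha c_\alpha y^{p\alpha}\Bigr)=\sum_\alpha\lambda_i(c_\alpha)y^\alpha.
\]
So a term in $x$ in which the $\lambda_i$ are nested at most $m$ times is a polynomial in $y$. Now (1) follows from quantifier elimination.

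For (2), the description of definable closure and compactness give a finite definable partition of $D$ such that, on each piece, the coordinates of $\psi$ are quotients of terms with nowhere vanishing denominators. Apply (1) to the pieces. The overlaps of the resulting constructible sets, and the zero loci of the denominators on them, have no $K$-points. We remove these and stratify what is left.
\end{proof}

\begin{defn}\label{def:chi}
For $D$, $m$ and $C$ as in Lemma \ref{lem:QE}(1), we put $\chi(D)=\chi_S(C)$.
\end{defn}

By Corollary \ref{cor:chi}, this depends neither on $C$ nor on $m$. It is additive for disjoint unions and multiplicative for products.

\begin{lem}\label{lem:inverse}
Let $f\colon X\to Y$ be a morphism of $K$-schemes which is bijective on $K$-points. Suppose that, for some $m$, the map $h=f^{-1}\circ\pi^m\colon\R^mY(K)\to X(K)$ is given by a morphism to $X$ from a locally closed subscheme of $\R^mY$ containing all the $K$-points. Then $\chi_S(X)=\chi_S(Y)$.
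\end{lem}

\begin{proof}
Call a map $W(K)\to W'(K)$ \emph{regular} if it is given by a morphism to $W'$ from a locally closed subscheme of $W$ containing all the $K$-points. Regular maps are stable under composition and under $\R$. By Lemma \ref{lem:points}, a regular map induces a well-defined continuous map $S(W)\to S(W')$, compatibly with composition. We obtain continuous maps
\[
S(\R^{2m}Y)\xrightarrow{\R^mh}S(\R^mX)\xrightarrow{\R^mf}S(\R^mY)\xrightarrow{\ h\ }S(X)\xrightarrow{\ f\ }S(Y).
\]
By \eqref{eq:conj}, the composite of any two consecutive maps agrees with $\pi^m$ on $K$-points, hence on separable loci. These composites are proper by Lemma \ref{lem:Rproj}. As all the spaces are Hausdorff, the first three maps are proper, and so they act on $H^*_c$.

By Theorem \ref{thm:cohomology}(2), both $(\R^mh)^*(\R^mf)^*$ and $(\R^mf)^*h^*$ are isomorphisms. So $(\R^mf)^*$ is injective and surjective. We conclude that
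\[
\chi_S(X)=\chi_S(\R^mX)=\chi_S(\R^mY)=\chi_S(Y).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:injective}
Let $D\subset\A^n(K)$ be definable and let $f\colon\A^n\to\A^{n'}$ be a morphism which is injective on $D$. Then $\ch D=\ch f(D)$, where $\ch$ stands for the function $\chi$ of Definition \ref{def:chi}.
\end{prop}

\begin{proof}
Replacing $D$ by $(\pi^m)^{-1}(D)$ and $f$ by $f\circ\pi^m$ changes neither side. By additivity we can therefore assume that $D=X(K)$ for a locally closed subscheme $X\subset\A^n$. We regard $f$ as a morphism $X\to\A^{n'}$.

Apply Lemma \ref{lem:QE}(2) to the inverse $\psi\colon f(D)\to D$. We get an integer $m$, subschemes $Y_j\subset\R^m\A^{n'}$ and morphisms $g_j\colon Y_j\to\A^n$ equal to $\psi\circ\pi^m$ on $K$-points. Put $X_j=(\R^mf)^{-1}(Y_j)\subset\R^mX$. The restriction $f_j\colon X_j\to Y_j$ of $\R^mf$ is bijective on $K$-points, and the sets $X_j(K)$ partition $\R^mX(K)$. Thus
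\[
\chi(D)=\sum_j\chi_S(X_j),\qquad\chi(f(D))=\sum_j\chi_S(Y_j).
\]
By \eqref{eq:conj}, we have on $Y_j(K)$
\[
f_j^{-1}=(\pi^m)^{-1}\circ\psi\circ\pi^m=(\pi^m)^{-1}\circ g_j.
\]
Using \eqref{eq:conj} once more, we see that $f_j^{-1}\circ\pi^m\colon\R^mY_j(K)\to X_j(K)$ is given by the morphism $\R^mg_j\colon\R^mY_j\to\R^m\A^n$. In particular, the locally closed subscheme $(\R^mg_j)^{-1}(X_j)$ contains all the $K$-points of $\R^mY_j$. Lemma \ref{lem:inverse} now gives $\chi_S(X_j)=\chi_S(Y_j)$.
\end{proof}

For a $K$-scheme $X$, we regard $X(K)$ as a definable set by stratifying $X$ into affine schemes. It is well-defined up to definable bijection.

\begin{thm}\label{thm:main}
Assume \textup{(H)}. There is a unique ring homomorphism $\chi\colon K_0(K)\to\Z$ such that $\chi(X(K))=\chi_S(X)$ for all $K$-schemes $X$. If $X$ is smooth and connected and $S(X)=S^\circ(X)$, for instance if $X$ is smooth, connected and projective, then $\chi(X(K))=1$.
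\end{thm}

\begin{proof}
The function $\chi$ of Definition \ref{def:chi} is additive and multiplicative, and takes the value $1$ on a point. Let $\Gamma$ be the graph of a definable bijection $D\to D'$. Both projections are injective on $\Gamma$, so Proposition \ref{prop:injective} gives $\chi(D)=\chi(\Gamma)=\chi(D')$. Hence $\chi$ factors through $K_0(K)$.

The equality $\chi(X(K))=\chi_S(X)$ holds by definition for affine $X$, and by additivity in general. Uniqueness follows from Lemma \ref{lem:QE}(1), since $\pi^m$ is a definable bijection on $K$-points. The last claim is Proposition \ref{prop:smooth}.
\end{proof}

\begin{rem}
From $\chi(\mathbb P^1(K))=1$ we get $\chi(K)=0$ and $\chi(K^\times)=-1$. The invariant depends on the $K$-structure of a variety. Consider the smooth curve $G\colon y^p=x+b_1x^p$, which becomes an affine line over $K^{1/p}$. On $S(G)$, equation \eqref{eq:orth} gives $|x|=\max(|x|,|y|)^p$, so that $|x|,|y|\leq1$. Thus $S(G)=S^\circ(G)$ and $\chi(G(K))=1$.
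\end{rem}

\begin{cor}\label{cor:all}
Assume that local uniformization holds over $\F_p$. Let $K$ be any imperfect separably closed field of characteristic $p$. Then $K$ has an Euler characteristic with values in an elementary extension of the ring $\Z$, and $\Z\to K_0(K)$ is injective. In particular, if $D$ is definable and $F\subset D$ is finite and nonempty, then there is no definable bijection between $D$ and $D\setminus F$.
\end{cor}

\begin{proof}
For $1\leq e<\infty$, let $K_e$ be the separable closure of $\F_p(b_1,\dots,b_e)$. It satisfies (H), so it has a $\Z$-valued Euler characteristic by Theorem \ref{thm:main}.

Suppose that structures $M_i$ have Euler characteristics $\chi_i$ with values in rings $\Lambda_i$. By \L o\'s's theorem, the rule
\[
\varphi(M,(a_i)_i)\mapsto\bigl(\chi_i(\varphi(M_i,a_i))\bigr)_i
\]
defines an Euler characteristic on an ultraproduct $M$ of the $M_i$, with values in the corresponding ultraproduct of the $\Lambda_i$. In particular this applies to a non-principal ultraproduct $K_\infty$ of the $K_e$, which is separably closed of infinite degree of imperfection.

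By Ershov's theorem \cite{Ershov}, $K$ is elementarily equivalent to $K_e$ for some $e\leq\infty$. It therefore embeds elementarily in an ultrapower $M$ of $K_e$ (see \cite[\S4.3]{CK}). The embedding induces a ring homomorphism $K_0(K)\to K_0(M)$, and we compose it with the Euler characteristic of $M$. The target has characteristic zero, so $\Z\to K_0(K)$ is injective. Finally, a definable bijection $D\to D\setminus F$ would give $\#F=0$ in $K_0(K)$.
\end{proof}

\end{document}
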